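\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,total={6.3in,8.8in}]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Di}{\lozenge}
\newcommand{\clF}{\mathcal F}
\newcommand{\KF}{\mathrm{K4}}
\newcommand{\SF}{\mathrm{S4}}
\newcommand{\wKF}{\mathrm{wK4}}

\title[Modal depth and a three-variable criterion]{Sharp Bounds for Modal Depth and a Three-Variable Criterion for Local Tabularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Above $\KF$, local tabularity is known to coincide with finite height, with finite modal depth, and with finiteness of the one-variable fragment. We determine how the last two equivalences behave for arbitrary normal modal logics.

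If frames have height at most $h$ and the logic of their clusters has modal depth $d$, then their logic has modal depth at most $(2h-1)(d+1)-1$. This is optimal for all $d$ and $h$. Local tabularity, however, does not imply finite modal depth. We also prove that a polymodal logic is locally tabular iff its three-variable fragment is finite, and that two variables are not enough even in the unimodal case.
\end{abstract}

\maketitle

\section{Introduction}

A normal modal logic is \emph{$k$-finite} if it has finitely many non-equivalent formulas in $k$ variables, and \emph{locally tabular} if this holds for all finite $k$. Its \emph{modal depth} is the least $D\le\omega$ such that every formula is equivalent to one with at most $D$ nested modalities. Finite modal depth implies local tabularity.

The transitive case is well understood. An extension of $\KF$ is locally tabular iff it has finite height \cite{Seg,Mak}, iff it has finite modal depth \cite{She}, iff it is $1$-finite (Maksimova; see \cite[Section 3.4]{Sha25}).

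Without transitivity, clusters have to be taken into account. The logic of a class $\clF$ of Kripke frames is locally tabular iff $\clF$ has finite height and the logic of its clusters is locally tabular \cite{SS}. Shapirovsky \cite[Section 6.5]{Sha25} obtained a counterpart for modal depth, with the estimate
\begin{equation}\label{eq:old}
\md\Log\clF\le(d+m+1)h-m-1 .
\end{equation}
Here $h$ bounds the height, $d$ is the modal depth of the logic of clusters, and $m$ is the transitivity index of $\clF$. Since $m$ can be as large as $(d+1)h-1$, this estimate can be quadratic in $h$.

Two questions remained. Shehtman asked whether local tabularity implies finite modal depth (\cite{She}, \cite[Problem 2]{Sha25}). Almeida \cite{Alm} answered the intuitionistic version negatively. The second question is whether $k$-finiteness implies local tabularity for some fixed $k$ (\cite{Sha21}, \cite[Problem 1]{Sha25}). It was known that $k=1$ fails \cite{Sha21}, and that no $k$ works for intermediate logics \cite{HQ}.

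We prove the following.
\begin{enumerate}
\item The parameter $m$ can be eliminated: $\md\Log\clF\le(2h-1)(d+1)-1$, and equality is attained for all $d$ and $h$ (Theorems \ref{thm:upper} and \ref{thm:lower}). We also show that \eqref{eq:old} needs a correction for small $m$ (Example \ref{ex:six}).
\item $\md\SF[h]=\md\KF[h]=2h-1$ and $\md\wKF[h]=2h$ (Theorem \ref{thm:exact}). The upper bounds given in \cite{Sha25} for $\SF[h]$ and $\wKF[h]$ are $3h-2$ and $4h-2$.
\item There is a locally tabular unimodal logic of height $1$ and infinite modal depth (Theorem \ref{thm:party}). So the hypothesis on clusters in (1) cannot be weakened to local tabularity.
\item Every $3$-finite logic is locally tabular (Theorem \ref{thm:three}), but some $2$-finite unimodal logic is not (Theorem \ref{thm:two}).
\end{enumerate}
It follows from (4) that every logic which is not locally tabular has a pre-locally tabular extension. For modal logics this answers \cite[Problem 12.1]{CZ}; see \cite{SSl} for earlier partial results.

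Section \ref{sec:prel} fixes notation. Section \ref{sec:md} is about modal depth. Sections \ref{sec:three} and \ref{sec:two} contain the two halves of (4); they do not depend on Section \ref{sec:md} or on each other.

\section{Terminology and notation}\label{sec:prel}

We follow \cite{CZ,Sha25}. Logics are normal, over a finite alphabet $\Omega$ of modalities. In a Kripke frame we put $R(x,y)=\{\Di\in\Omega\mid xR_\Di y\}$. A \emph{subframe} is the restriction to an arbitrary subset. The \emph{dual frame} of a modal algebra is its frame of ultrafilters.

Paths, upsets and clusters refer to the union of the relations $R_\Di$. The \emph{height} of a frame is the supremum of the sizes of chains of clusters. The \emph{depth} of a point is the height of the subframe it generates. For a class $\clF$, we write $\cl\clF$ for the class of restrictions of its frames to their clusters. The logic $L[h]$ extends $L$ by the axiom of height at most $h$. The frames of $\wKF$ are those whose reflexive closure is transitive.

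Models interpret finitely many variables. The \emph{colour} of a point is the set of variables true at it. We write $x\sim_n y$ if $x,y$ agree on formulas of depth at most $n$, and $x\sim y$ if they agree on all formulas. Each $\sim_n$ has finitely many classes. We have $x\sim_{n+1}y$ iff $x,y$ have the same colour and see the same $\sim_n$-classes by each relation. If $\sim_n$ and $\sim_{n+1}$ coincide on an upset, then there they form a bisimulation and coincide with $\sim$.

We use two standard facts.
\begin{itemize}
\item $\md\Log\clF\le D$ iff ${\sim_D}={\sim}$ in every model on a disjoint union of frames from $\clF$ \cite[Section 6.2]{Sha25}.
\item The logic of an algebra is $k$-finite iff its $k$-generated subalgebras have bounded finite size (cf.\ \cite[Section 14]{Mal}).
\end{itemize}

\section{Logics of finite modal depth}\label{sec:md}

\subsection{Modal depth via height and clusters}

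\begin{theorem}\label{thm:upper}
Let $\clF$ be a class of Kripke frames of height at most $h$, $0<h<\omega$, and let $d=\md\Log\cl\clF$ be finite. Let $c$ be the largest distance between two points of a cluster in $\cl\clF$. Then $c\le d$ and
\[
\md\Log\clF\ \le\ d+(h-1)(d+c+2)\ \le\ (2h-1)(d+1)-1 .
\]
\end{theorem}

As in \cite{Sha25}, the proof goes down the frame one layer at a time. The gain comes from comparing the upper part with a single cluster at a time.

\begin{proof}
Suppose that $b$ is at distance $d+1$ from $a$ in a cluster. Take two copies of the cluster, and make a variable true only at the first copy of $b$. The copies of $a$ are $\sim_d$-equivalent but not $\sim$-equivalent, which is impossible. So $c\le d$.

Consider a model on a disjoint union of frames from $\clF$. Let $Y_j$ be the upset of points of depth at most $j$. On $Y_1$ we have ${\sim_d}={\sim}$. Assume that ${\sim_n}={\sim}$ on $Y=Y_{j-1}$. It suffices to prove ${\sim_{n+c+d+2}}={\sim}$ on $Y_j$. We work inside $Y_j$ and put $D=n+c+1$.

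First we show:
\begin{equation}\label{eq:top}
\text{if $a\in Y$ and $a\sim_D b$, then $a\sim b$.}
\end{equation}
We may assume $b\notin Y$. Let $C$ be the cluster of $b$. Each point of $C$ is at most $c$ steps from $b$, so it is $\sim_{n+1}$-equivalent to a point of $Y$. Since ${\sim_n}={\sim_{n+1}}$ on $Y$, the same equality follows on the upset $Y\cup C$. Hence ${\sim_n}={\sim}$ on $Y\cup C$. This proves \eqref{eq:top}, and shows that every point of $C$ is $\sim$-equivalent to a point of $Y$.

Let $Z$ be the set of points $\sim$-equivalent to points of $Y$. By the above, $Z$ is an upset, and the $\sim_D$-class of each of its points is a $\sim$-class included in $Z$. The complement $X$ of $Z$ is a disjoint union of clusters. Colour the points of $X$ by their $\sim_{D+1}$-classes, and let $\approx_i$ be the equivalences of the resulting model on the subframe $X$. By the choice of $d$, $\approx_d$ is a bisimulation of this model.

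The union of $\approx_d$ on $X$ with $\sim$ on $Z$ is a bisimulation of the original model. Indeed, let $u\approx_d v$ and $uR_\Di u'$. If $u'\in X$, the move is matched in $X$. If $u'\in Z$, then $u\sim_{D+1}v$ gives a $\Di$-successor $v'\sim_D u'$ of $v$, and so $v'\sim u'$.

Finally, $X$ is a union of $\sim_D$-classes. By induction on $i$, it follows that $u\sim_{D+1+i}v$ implies $u\approx_i v$ for $u,v\in X$. Therefore ${\sim_{D+1+d}}={\sim}$.
\end{proof}

\begin{theorem}\label{thm:lower}
For all $d\ge0$ and $h\ge1$ there is a finite unimodal frame $F$ of height $h$ with $\md\Log\cl\{F\}=d$ and $\md\Log F=(2h-1)(d+1)-1$.
\end{theorem}

\begin{proof}
We replace the points of a Rieger--Nishimura ladder by cycles. The points of $F$ are the pairs $(i,s)$ with $i<2h$ and $s\le d$. For $s<d$, the only successor of $(i,s)$ is $(i,s+1)$. The successors of $(i,d)$ are the points $(j,0)$ with $j=i$ or $j\le i-2$.

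The height is $h$, and the clusters are directed cycles of length $d+1$. A pointed model on such a cycle is determined by formulas of depth $d$. The cycle has diameter $d$, so its logic has modal depth exactly $d$.

Make a variable true only at $(0,d)$. By induction on $i$, we have $(i,0)\not\sim(j,0)$ for all $j>i$. For $i=0$ this is clear. For $i>0$, the point $(j,d)$ sees $(i-1,0)$, while $(i,d)$ sees no point equivalent to it.

On the other hand,
\[
(i,s)\sim_n(j,s)\quad\text{whenever } i<j \text{ and } n<i(d+1)+d-s .
\]
We use induction on $n$. The cases $n=0$ and $s<d$ are immediate. Let $s=d$ and $n>0$. By the induction hypothesis, all points $(l,0)$ with $l\ge i-1$ are $\sim_{n-1}$-equivalent. Both $(i,d)$ and $(j,d)$ see one of them, and both see every $(l,0)$ with $l\le i-2$. So they are $\sim_n$-equivalent.

The pair $(2h-2,0)$, $(2h-1,0)$ now gives the lower bound, and Theorem \ref{thm:upper} gives equality.
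\end{proof}

We always have $c\le m$. The first bound of Theorem \ref{thm:upper} is smaller than \eqref{eq:old} when $m\ge c+2$ and $h>1$, and equals it when $m=c+1$. In the remaining case $m=c$, the estimate \eqref{eq:old} can fail.

\begin{example}\label{ex:six}
Take three clusters $\{x_i,y_i\}$, $i<3$. The relation $R_1$ is universal on each of them. In addition, $x_1,y_1,y_2$ see $x_0$ and $y_0$ by $R_1$, and $x_2R_1x_0$. The relation $R_2$ consists of the loops at $x_0,x_1,x_2$ and the pairs $(x_1,y_0)$, $(x_2,y_0)$.

The union of the relations is transitive, so $m=1$ and $h=2$. The three clusters are isomorphic, and a pointed model on one of them is determined by formulas of depth $1$. So $d=1$, and \eqref{eq:old} gives $4$.

Consider the model with no variables. The relation $\sim_1$ separates the $x_i$ from the $y_i$. Then $\sim_2$ splits off $x_0$, $\sim_3$ splits off $y_0$, $\sim_4$ separates $x_1$ from $x_2$, and only $\sim_5$ separates $y_1$ from $y_2$. So the modal depth is $5$, the value allowed by Theorem \ref{thm:upper}.
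\end{example}

\begin{remark}
In our notation, the argument of \cite[Section 6.5]{Sha25} asserts that $\sim_{n+1}$-equivalent points of $X$ see the same classes of $Z$. A matching successor may, however, lie in $X$. The qualitative statement of that theorem is unaffected. We prove optimality in terms of $d$ and $h$; we do not claim that the finer bound is attained for every $c<d$.
\end{remark}

\subsection{Exact values in the 1-transitive case}
A footnote in \cite{Sha25} indicates a refinement that would give the upper bounds $2h-1$ for $\SF[h]$ and $3h-1$ for $\wKF[h]$. It relies on the step just discussed, so we argue directly.

\begin{theorem}\label{thm:exact}
For $h\ge1$, $\md\SF[h]=\md\KF[h]=2h-1$ and $\md\wKF[h]=2h$.
\end{theorem}

\begin{proof}
These logics are locally tabular \cite{Seg,SS}, hence Kripke complete.

In a transitive model, let $a\sim_{n-1}b$ and $a\not\sim_n b$. We claim that $n$ is less than the sum of the depths of $a$ and $b$. This is clear for $n=1$. For $n>1$, there are successors $a'$ of $a$ and $b'$ of $b$ with $a'\sim_{n-2}b'$ and $a'\not\sim_{n-1}b'$. If both stayed in their clusters, they would have the same successors as $a$ and $b$, and then $a'\sim_{n-1}b'$. So the sum of the depths decreases, and the claim follows by induction. Thus $\md\KF[h]\le 2h-1$.

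In a model on a $\wKF$-frame, points of the same colour in one cluster are bisimilar. We show by induction on $i$ that if $a$ has depth at most $i$ and $a\sim_{2i}b$, then $a,b$ are bisimilar. Let $C$ be the cluster of $a$, and let $S(x)$ consist of $x$ and its successors. We check that the pairs $(v,u)\in C\times S(b)$ with $v\sim_{2i-1}u$, together with all bisimilar pairs, form a bisimulation.

A move from such a pair $(v,u)$ can be matched to give $v'\in S(a)$ and $u'\in S(b)$ with $v'\sim_{2i-2}u'$. If $v'\notin C$, these points are bisimilar by the induction hypothesis. Let $v'\in C$. Since $a\sim_{2i}b$, there is $v''\in S(a)$ with $v''\sim_{2i-1}u'$. Then $v''$ is bisimilar to $v'$: by their common colour if $v''\in C$, and by the induction hypothesis otherwise. So $v'\sim_{2i-1}u'$, as required. Thus $\md\wKF[h]\le2h$.

For the lower bounds, take levels $i=1,\dots,h$, each with two clusters $\{a_i,a_i'\}$ and $\{b_i,b_i'\}$. Every point sees all points on levels with smaller index. The points $a_i'$ are irreflexive and the others are reflexive. One variable is true exactly at the primed points.

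By induction on $i$, the $\sim_{2i-2}$-classes are the singletons on levels $<i$, the set of the remaining primed points, and the set of the remaining unprimed points. Indeed, $\sim_{2i-1}$ splits off just $a_i'$, and then $\sim_{2i}$ splits off just $a_i$, $b_i$ and $b_i'$. So $a_h,b_h$ are first separated at depth $2h$.

Deleting all $a_i'$ gives a preorder. There $\sim_{2i-1}$ splits off just $a_i$, and $\sim_{2i}$ splits off $b_i$ and $b_i'$. So $a_h,b_h$ are first separated at depth $2h-1$.
\end{proof}

\subsection{Local tabularity without finite modal depth}

\begin{theorem}\label{thm:party}
Let $F$ have distinct points $x_j,y_j$ ($j<\omega$), with all pairs related except $(x_j,y_j)$ and $(y_j,x_j)$. Then $\Log F$ is locally tabular and has infinite modal depth.
\end{theorem}

\begin{proof}
Let $z\mapsto\bar z$ exchange $x_j$ and $y_j$. The set $\Di\{z\}$ is the complement of $\{\bar z\}$, and $\Di A$ is the whole frame if $|A|>1$. Given $q$ colours, classify points $z$ by the pair of colours of $z$ and $\bar z$. The involution permutes these classes, so their unions form a subalgebra. It has at most $q^2$ atoms, which proves local tabularity.

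Now fix $k$. Use the colour classes $\{y_0\}$, the pairs $\{x_j,y_{j+1}\}$ for $j<k$, and the set of all other points. By induction on $n\le k$, the only difference between $\sim_n$ and $\sim_0$ is that the pairs with $j<n$ are split. So $\md\Log F\ge k$.
\end{proof}

This frame is a reflexive, symmetric, $2$-transitive cluster. By Theorem \ref{thm:exact} and the finite height criterion for $\wKF$ \cite{SS}, there is no $1$-transitive unimodal example.

\section{The 3-finiteness condition}\label{sec:three}

\subsection{Criterion}

\begin{definition}
An \emph{$(n,m)$-grid} in a frame is a family of distinct points $x_{t,u}$ ($t\le n$, $u\le m$) for which there are functions $\lambda,\rho,\mu$ such that
\[
R(x_{s,u},x_{t,v})=\lambda(s,t),\ \rho(s,t),\ \mu(s,t)\quad\text{for } u<v,\ u=v,\ u>v \text{ respectively},
\]
and
\begin{enumerate}[(G1)]
\item $\rho(t+1,t)\ne\mu(t+1,t)$ for $t<n$;
\item $\lambda(s,t)=\rho(s,t)=\mu(s,t)$ for $s>t+1$.
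\end{enumerate}
The grid is \emph{closed} if $\mu(0,n)\not\subseteq\lambda(0,n)$. For $r\ge1$, a frame is \emph{$r$-tame} if it has no $(r,2r)$-grid and no closed $(n,2r)$-grid with $n<r$.
\end{definition}

For example, many disjoint long paths form a grid, and a long chain is a closed grid with $n=0$. Tameness passes to subframes and to elementary extensions.

\begin{theorem}\label{thm:three}
For a logic $L$, the following are equivalent:
\begin{enumerate}[(a)]
\item $L$ is locally tabular;
\item $L$ is $3$-finite;
\item for some $r$, the dual frames of all $L$-algebras are $r$-tame.
\end{enumerate}
\end{theorem}

That (a) implies (b) is trivial. Lemma \ref{lem:grid} shows that (b) implies (c), with $r$ the size of the free $3$-generated $L$-algebra. Theorem \ref{thm:finite}, applied to the finitely generated canonical models, shows that (c) implies (a). Kripke completeness is not assumed.

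Several ideas come from structural graph theory. Grids are directed relatives of M\"ahlmann's obstructions to bounded shrub-depth \cite{Mah}. Definable flips, and the device of enumerating all of them, come from the Flipper game \cite{Flip}. The double limit argument in Lemma \ref{lem:rows} goes back to Grothendieck; see \cite{BY}. No results of these papers are used.

\subsection{Grids give large 3-generated algebras}

\begin{lemma}\label{lem:grid}
If the dual frame of an algebra $A$ is not $r$-tame, then some $3$-generated subalgebra of $A$ contains more than $r$ pairwise disjoint non-zero elements.
\end{lemma}

\begin{proof}
Take an $(n,2r)$-grid that violates tameness. Put $l_0=0$. Put $l_{t+1}=l_t+1$ if $\lambda(t+1,t)\ne\mu(t+1,t)$, and $l_{t+1}=l_t$ otherwise. Let $y_t=x_{t,l_t}$ and $z_{t,u}=x_{t,n+1+u}$. If $n=r$, we use only $u=0$. If $n<r$, so that the grid is closed, we use all $u<2r-n$. In both cases we have selected more than $r$ points. Order them as
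\[
y_0,z_{0,0},y_1,z_{1,0},\dots,y_n,z_{n,0},\quad z_{0,1},\dots,z_{n,1},\quad z_{0,2},\dots
\]

There are pairwise disjoint elements $U_w\in w$ of $A$, one for each selected $w$, such that
\begin{enumerate}[(i)]
\item if not $wR_\Di w'$, then $U_w\wedge\Di U_{w'}=0$;
\item if $wR_\Di w'$ and $w'$ precedes $w$, then $U_w\le\Di U_{w'}$.
\end{enumerate}
Indeed, disjointness and (i) are obtained from the definition of the dual frame, and they survive shrinking. For (ii), go through the points in order and intersect $U_w$ with the required elements $\Di U_{w'}$, all of which belong to $w$.

Divide the selected points into at most seven groups: $\{y_0\}$; the other $y_t$; the $z_{0,u}$ with $u$ even; those with $u$ odd; the $z_{n,u}$ with $u$ even; those with $u$ odd; the remaining $z_{t,u}$. The joins of the $U_w$ over the groups are disjoint, so they lie in a Boolean algebra generated by three elements. Let $A'$ be the modal subalgebra that these elements generate.

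We show $U_w\in A'$ by induction along the order. Call $w$ and the later points \emph{remaining}. The join over the remaining points of any group is in $A'$. The case $w=y_0$ is trivial.

Let $w=y_{t+1}$. It is the only remaining $y_s$ with $R(y_s,y_t)\ne R(y_s,z_{t,0})$. For $s>t+1$ these values agree by (G2). For $s=t+1$ they are $\mu$ and $\lambda$ if $l_{t+1}>l_t$, and they are $\rho$ and $\lambda=\mu$ otherwise; in both cases they differ. By (i) and (ii), $U_w$ is the part of the join over the remaining $y_s$ on which $\Di U_{y_t}$ and $\Di U_{z_{t,0}}$ differ for some $\Di$.

Let $w=z_{t+1,u}$. Every remaining $z_{s,v}$ has $R(z_{s,v},y_t)=\mu(s,t)$. By (G1) and (G2), $w$ is the only one of them with $R(z_{s,v},z_{t,u})\ne\mu(s,t)$. We conclude as before.

Let $w=z_{0,u}$. If $n=r$, then $w$ is alone in its group. Otherwise take $\Di\in\mu(0,n)\setminus\lambda(0,n)$. Let $V\in A'$ be the join over the selected points among $z_{n,u+1},z_{n,u+3},\dots$. By (i), $U_w\wedge\Di V=0$. The other remaining points in the group of $w$ are $z_{0,u+2},z_{0,u+4},\dots$. They see the earlier point $z_{n,u+1}$ by $R_\Di$, so their elements lie below $\Di V$ by (ii). Hence $U_w\in A'$.
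\end{proof}

\subsection{Ultrafilters on a tame frame}

In this subsection the frame is infinite and $r$-tame, with domain $U$. Let $U^*$ be the compact space of non-principal ultrafilters on $U$. For ultrafilters $p,q$, put
\[
S_p(y)=\lim_{x\to p}R(x,y),\qquad \mu(p,q)=\lim_{y\to q}S_p(y),\qquad \lambda(p,q)=\lim_{x\to p}\lim_{y\to q}R(x,y).
\]
For $p,q\in U^*$, write $pNq$ if $R$ is non-constant on $A\times B$ for all $A\in p$ and $B\in q$. The relation $N$ is closed. If $pNq$ fails, then $\lambda(p,q)$ and $\mu(p,q)$ both equal the constant value. We need three observations.

\smallskip
(F1) \emph{If $p\in U^*$ and $R(x,f(x))\ne S_p(f(x))$ for $p$-almost all $x$, then $f(p)\in U^*$ and $pNf(p)$.}

For each fixed $y$ we have $R(x,y)=S_p(y)$ almost everywhere, so $f(p)$ is non-principal. If $R$ were constant on $A\times B$ with $A\in p$ and $B\in f(p)$, then $S_p$ would take the same value on $B$, contrary to the hypothesis.

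\smallskip
(F2) \emph{If $p_nNp_{n-1}N\cdots Np_0$, $A_t\in p_t$ and $\varepsilon_t\subseteq\Omega$, then there are $x_t\in A_t$ with $R(x_{t+1},x_t)\ne\varepsilon_t$ for all $t<n$.}

By induction on $t$, the set $B_t$ of points of $A_t$ that begin a suitable sequence $x_t,\dots,x_0$ belongs to $p_t$. Indeed, $R$ is constant on $(A_{t+1}\setminus B_{t+1})\times B_t$.

\smallskip
(F3) \emph{Let $\mathcal W$ be an ultrafilter on tuples $(x_0,\dots,x_n)$ of distinct points, with projections $p_t\in U^*$. For every $m$ there are distinct points $x_{t,u}$, $u\le m$, related as in the definition of a grid by $\lambda(p_s,p_t)$, $\rho(s,t)=\lim_{\mathcal W}R(x_s,x_t)$ and $\mu(p_s,p_t)$.}

Choose the tuples successively. We require the new tuple to realize $\rho$ and to satisfy $S_{p_s}(x_t)=\mu(p_s,p_t)$ and $\lim_{y\to p_t}R(x_s,y)=\lambda(p_s,p_t)$. We also require it to avoid the earlier points, and its edges to and from them to take their limit values. These finitely many conditions hold $\mathcal W$-almost everywhere.

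\smallskip
A \emph{final set} is a minimal non-empty closed $N$-upset of $U^*$. By compactness and Zorn's lemma, every non-empty closed $N$-upset includes a final set.

\begin{lemma}\label{lem:final}
Let $K$ be a final set.
\begin{enumerate}
\item From any point of $K$ to any other there is an $N$-path of length less than $r$.
\item $\lambda(p,q)=\mu(p,q)$ for all $p\in K$ and all ultrafilters $q$.
\item Let $p\in K$. There are no functions $f_0,\dots,f_r$ with all $p_t=f_t(p)$ in $K$ such that, for $p$-almost all $x$, the points $x_t=f_t(x)$ are distinct and
\[
R(x_s,x_t)\ne S_{p_s}(x_t)\iff s=t+1\qquad(t<s\le r).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_nN\cdots Np_0$ be a shortest path between its ends in $U^*$. The $p_t$ are distinct, and $p_sNp_t$ fails for $s>t+1$. By (F2), there is $\mathcal W$ with these projections and with $\rho(t+1,t)\ne\mu(p_{t+1},p_t)$. By (F3), we obtain $(n,m)$-grids for all $m$. Hence $n<r$.

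We can repeat this with $\lambda$ in place of $\mu$ and then reverse the order of the index $u$. This gives grids in which $\lambda$ and $\mu$ are interchanged. Neither kind is closed, so
\begin{equation}\label{eq:lm}
\lambda(p_0,p_n)=\mu(p_0,p_n).
\end{equation}

Since shortest paths have bounded length and $N$ is closed, the set reachable from any $p\in K$ is closed. By minimality it equals $K$, which proves (1).

Statement (2) is trivial if $q$ is principal or $pNq$ fails. Otherwise $q\in K$, and we apply \eqref{eq:lm} to a shortest path from $q$ to $p$.

In (3), we have $S_{p_s}(x_t)=\mu(p_s,p_t)=\lambda(p_s,p_t)$ almost everywhere. So (F3) would give an $(r,2r)$-grid.
\end{proof}

A \emph{background} is a function $\sigma$ from pairs of points to subsets of $\Omega$ with only finitely many distinct rows $\sigma(x,\cdot)$. We write $xE_\sigma y$ if $R(x,y)\ne\sigma(x,y)$.

\begin{lemma}\label{lem:ray}
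Let $\sigma$ be a background on distinct points $x_0,x_1,\dots$, with $x_{i+1}E_\sigma x_i$ for all $i$. Then, within this sequence, some point has infinitely many $E_\sigma$-predecessors and some point has infinitely many $E_\sigma$-successors.
\end{lemma}

\begin{proof}
Suppose not. Pass to the subframe on the sequence, identify $x_i$ with $i$, and take a final set $K$. For $p\in K$, let $\sigma_p$ be the $p$-almost constant row of $\sigma$.

If all points have finitely many predecessors, then $S_p=\sigma_p$. If all points have finitely many successors, then for each non-principal $q$ we have
\[
\lim_qS_p=\mu(p,q)=\lambda(p,q)=\lim_q\sigma_p .
\]
In either case, $S_p$ and $\sigma_p$ differ at finitely many points only. So $R(i,i-1)\ne S_p(i-1)$ for $p$-almost all $i$.

Let $g_p(i)$ be the least $j$ with $R(i,j)\ne S_p(j)$. Then $g_p(i)<i$ for $p$-almost all $i$, and $g_p(p)\in K$ by (F1). Start with any $p_r\in K$ and $i_r=i$, and put $p_t=g_{p_{t+1}}(p_{t+1})$ and $i_t=g_{p_{t+1}}(i_{t+1})$. For $p_r$-almost all $i$ we have $i_r>\dots>i_0$. By the minimality in the definition of $g_p$, this tuple contradicts Lemma \ref{lem:final}(3).
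\end{proof}

\begin{lemma}\label{lem:rows}
Let $U$ be countable and $K$ final. Then $\{S_p\mid p\in K\}$ is finite. For each $p\in K$ there is a finite $P\subseteq U$ such that $S_p(y)$ depends only on $(R(x,y))_{x\in P}$.
\end{lemma}

\begin{proof}
Suppose the second statement fails. For each finite $P$, choose $y_P,y_P'$ that are seen in the same way from $P$ and have $S_p(y_P)\ne S_p(y'_P)$. Take their limits $q,q'$ along an ultrafilter on finite sets that contains $\{P\mid x\in P\}$ for every $x$. Then $\lambda(p,q)=\lambda(p,q')$ and $\mu(p,q)\ne\mu(p,q')$, contrary to Lemma \ref{lem:final}(2).

Suppose the first statement fails. By compactness, there are $q_n\in K$ such that $S_{q_n}$ converges pointwise to a function $S$ different from every $S_{q_n}$. Choose $w_n$ with $S_{q_n}(w_n)\ne S(w_n)$. Passing to a subsequence, we may assume that the $w_n$ are distinct.

Fix a non-principal ultrafilter $\mathcal D$ on $\omega$. Put $q=\lim_{\mathcal D}w_n$ and $q'=\lim_{\mathcal D}q_n\in K$, so that $S_{q'}=S$. Given $A\in q'$ and $B\in q$, there is $n$ with $A\in q_n$ and $w_n\in B$. Then $R(\cdot,w_n)$ takes both values $S_{q_n}(w_n)$ and $S(w_n)$ on $A$. Thus $q'Nq$, and $q\in K$.

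For each $n$, take a shortest path $q=p_{n,\ell}N\cdots Np_{n,0}=q_n$. Its length $\ell$ is the same for all $n$ in some $J\in\mathcal D$. Let $S^t$ be the pointwise limit of $S_{p_{n,t}}$ along $\mathcal D$. In particular, $S^0=S$.

We construct indices $n_i\in J$ and consecutive segments of a sequence, starting from any $n_0\in J$. Suppose that $n_i$ and the segments numbered below $i$ are given, and let $Q$ be the set of their points. By (F2), we can choose the segment number $i$ to consist of distinct points $x_0,\dots,x_\ell\notin Q$ such that:
\begin{itemize}
\item $R(x_t,\cdot)$ agrees with $S_{p_{n_i,t}}$ on $Q$;
\item $R(x_{t+1},x_t)\ne S^{t+1}(x_t)$ for $t<\ell$;
\item $x_\ell=w_n$ for some $n\in J$ such that $S_{p_{n,t}}$ agrees with $S^t$ on $Q$ for all $t$.
\end{itemize}
For the second condition, we first restrict $x_t$ to a set in $p_{n_i,t}$ on which $S^{t+1}$ is constant. The third condition defines a set in $q$. Put $n_{i+1}=n$.

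Assign the row $S^t$ to the point $x_t$ of each segment. This defines a background $\sigma$. For $i>0$, segment $i-1$ ends with $w_{n_i}$, and the first point $x_0$ of segment $i$ satisfies $R(x_0,w_{n_i})=S_{q_{n_i}}(w_{n_i})\ne S^0(w_{n_i})$. So each point of the sequence is $E_\sigma$-related to the preceding one. The points of segments $i+2,i+3,\dots$ agree with their assigned rows on segment $i$. So every point has finitely many $E_\sigma$-predecessors, contrary to Lemma \ref{lem:ray}.
\end{proof}

For a finite set $P$, write $x\equiv_Px'$ if $R(x,w)=R(x',w)$ and $R(w,x)=R(w,x')$ for all $w\in P$. A \emph{flip with parameters $P$} is a background that is constant on products of $\equiv_P$-classes. The \emph{ball} $B_\sigma(x)$ consists of the points reachable from $x$ in at most $r$ steps of $E_\sigma$. Both $E_\sigma$ and the balls are first-order definable from $P$.

\begin{lemma}\label{lem:ball}
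Let $U$ be countable and $K$ final. There is a flip $\sigma$ with the following property. If $A$ belongs to every member of $K$ and $p\in K$, then for $p$-almost all $x$ the ball $B_\sigma(x)$ is an $E_\sigma$-upset included in $A$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rows}, there is a finite $P$ such that distinct rows $S_p$ ($p\in K$) differ on $P$, and each of them is constant on $\equiv_P$-classes. Put $\sigma(x,\cdot)=S_p$ if $R(x,\cdot)$ agrees with $S_p$ on $P$ for some $p\in K$. For other $x$, let $\sigma(x,\cdot)$ be constantly empty. For each $p\in K$ we have $\sigma(x,\cdot)=S_p$ for $p$-almost all $x$.

Suppose that the property fails. Then for $p$-almost all $x$ we can choose a shortest $E_\sigma$-path $x=x_n,\dots,x_0$ with $n\le r$, such that $n=r$ or $x_0\notin A$. We may assume that $n$ is constant. Let $p_t$ be the image of $p$ under $x\mapsto x_t$.

We have $p_t\in K$ by downward induction on $t$. Indeed, if $p_{t+1}\in K$, then $R(x_{t+1},x_t)\ne S_{p_{t+1}}(x_t)$ almost everywhere, and the argument for (F1) gives $p_t\in U^*$ and $p_{t+1}Np_t$. Hence $x_0\in A$ almost everywhere, and so $n=r$. Since the paths are shortest, this contradicts Lemma \ref{lem:final}(3).
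\end{proof}

\subsection{Finiteness of tame models}

\begin{theorem}\label{thm:finite}
If a model on an $r$-tame frame has no distinct $\sim$-equivalent points, then it is finite.
\end{theorem}

\begin{proof}
Suppose that the model is infinite. A \emph{swap} is a non-identity colour-preserving involution $\tau$ that moves finitely many points and satisfies $R(x,y)=R(\tau x,\tau y)$ for every moved $x$ and every $y$. For a swap, the partition into orbits is a bisimulation. So our model has no swaps. This is expressed by a set of first-order sentences. Hence an $\aleph_1$-saturated elementary extension $W$ of the model is $r$-tame and has no swaps.

Let $\sigma$ be a flip on $W$, and write $B$ for $B_\sigma$. A \emph{$\sigma$-sink} is a non-empty $E_\sigma$-upset $Y$ with $B(y)=Y$ for all $y\in Y$. Distinct sinks are disjoint, and ``$B(y)$ is a sink'' is a first-order property of $y$.

\smallskip
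\emph{Claim 1. There are finitely many $\sigma$-sinks of each finite size.}

Otherwise two of them are isomorphic by a map that preserves colours and $\equiv_P$-classes, where $P$ is the set of parameters of $\sigma$. On pairs leading out of a sink, $R$ equals $\sigma$. So exchanging the two sinks is a swap.

\smallskip
\emph{Claim 2. If $B(y)$ is an $E_\sigma$-upset for every $y\in B(x)$, then $B(x)$ includes a $\sigma$-sink.}

Otherwise, for every $y\in B(x)$ there is $y'\in B(y)$ with $y\notin B(y')$. So there are arbitrarily long finite chains of this kind. By saturation, there are $y_0,y_1,\ldots\in B(x)$ with $y_i\in B(y_{i+1})$ and $y_{i+1}\notin B(y_i)$. Join $y_{i+1}$ to $y_i$ by an $E_\sigma$-path. The $i$-th path lies in the upset $B(y_{i+1})$, which is disjoint from the $j$-th path for $j\ge i+2$. Concatenate the paths and erase loops. We obtain an infinite sequence as in Lemma \ref{lem:ray} in which every point has finitely many successors. This is a contradiction.

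\smallskip
We now construct countable elementary substructures $U_0\subseteq U_1\subseteq\cdots$ of $W$, infinite sets $W=Z_0\supseteq Z_1\supseteq\cdots$ with $Z_n$ definable over $U_n$, and flips $\sigma_n$ with parameters in $U_n$. By the usual bookkeeping, we arrange that every flip with parameters in $U=\bigcup_nU_n$ is some $\sigma_n$.

If $Z_n$ includes finitely many $\sigma_n$-sinks, put $Z_{n+1}=Z_n$. Otherwise, by Claim 1 and saturation, it includes an infinite $\sigma_n$-sink, and we take this sink as $Z_{n+1}$. In both cases,
\begin{equation}\label{eq:few}
Z_{n+1}\text{ includes only finitely many $\sigma_n$-sinks.}
\end{equation}

The structure $U$ is elementary in $W$, so all sets $Z_n\cap U$ are infinite. The ultrafilters in $U^*$ that contain all these sets form a non-empty closed set. It is an $N$-upset, because $R$ agrees with a flip on all pairs leading out of a sink. Take a final set $K$ inside it, and a flip $\sigma$ on $U$ as in Lemma \ref{lem:ball}. By elementarity, $\sigma$ extends uniquely to a flip on $W$ with the same parameters. This extension is some $\sigma_n$.

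Let $G$ be the definable set of points whose balls are $E_\sigma$-upsets. By Lemma \ref{lem:ball}, $G\cap U$ belongs to every member of $K$. For any finite $Q\subseteq U$, apply the lemma again to $(G\cap Z_{n+1}\cap U)\setminus Q$. By elementarity, we obtain $x$ whose ball in $W$ is included in $(G\cap Z_{n+1})\setminus Q$. By Claim 2, $Z_{n+1}\setminus Q$ includes a sink, and by elementarity it includes a sink that meets $U$. Since $Q$ was arbitrary, $Z_{n+1}$ includes infinitely many $\sigma_n$-sinks. This contradicts \eqref{eq:few}.
\end{proof}

This completes the proof of Theorem \ref{thm:three}. Recall that a logic is \emph{pre-locally tabular} if it is maximal among the logics over its alphabet that are not locally tabular.

\begin{corollary}
Every logic that is not locally tabular has a pre-locally tabular extension.
\end{corollary}

\begin{proof}
If the union of a chain of logics is $3$-finite, then finitely many equivalences witness this: those expressing the variables and the operations in terms of a finite set of representatives. They all belong to one member of the chain, which is then $3$-finite. Now apply Zorn's lemma and Theorem \ref{thm:three}.
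\end{proof}

\section{A counterexample for two variables}\label{sec:two}

\begin{theorem}\label{thm:two}
There is a reflexive $2$-transitive unimodal frame of height $1$ whose logic is $2$-finite but not locally tabular.
\end{theorem}

\subsection{The frame}
Put $f(n)=4n+5$, $C=f^{40}(2)$ and $\ell=5(C+1)$, where the exponent denotes iteration. The frame has \emph{blocks} $0,\dots,\ell-1$, arranged in a cycle. Each block has eight \emph{columns}, in the order
\[
g,\ a,\ b,\ c,\ a',\ b',\ c',\ e .
\]
Each column is a copy of $\omega$, so $g=\{g_0,g_1,\dots\}$, and so on. Every point $x$ of a column also has a \emph{shadow} $\hat x$ in the same block. The shadow has the same successors as $x$ and is seen by all points. Shadows do not belong to columns.

For a point $y$ of a column, let $\nu(y)$ be the set of points that do \emph{not} see $y$. In the following definitions, all sets are understood to include the shadows of their points. In each block put $H=b\cup c\cup b'\cup c'\cup e$ and
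\begin{align*}
\nu(g_n)&=H\cup\{a_n\},&\nu(a_n)&=\{b_0,\dots,b_n\}\cup c,&\nu(b_n)&=\{c_n\},&\nu(c_n)&=\{a'_n\},\\
&&\nu(a'_n)&=\{b'_0,\dots,b'_n\}\cup c',&\nu(b'_n)&=\{c'_n\},&\nu(c'_n)&=\{e_n\}.
\end{align*}
Finally, $\nu(e_n)=\{g_n\}$ in the next block, except that from block $\ell-1$ to block $0$ we use $g_{n+1}$.

The frame is reflexive, and any point reaches any other through a shadow. Consider the subalgebra generated by the $8\ell$ columns and the singleton $\{g_0\}$ of block $0$. Going round the cycle repeatedly, we see that it contains every singleton of every column. So the logic is not locally tabular.

\subsection{The refinement process}
Fix a valuation of two variables, that is, a colouring with at most four colours. We bound the size of the generated subalgebra independently of the colouring.

For a non-empty set $A$, let $\nu(A)$ be the complement of $\Di A$. Call $A$ \emph{active} if $\nu(A)\ne\varnothing$. By inspection of the definitions, an active set lies in one block, contains no shadows, and contains at most one point of $H$. Its \emph{leader} is its least point in the last column that it meets. If $y$ is the leader, then $\nu(A)=\nu(y)$, with one exception: if $A\subseteq g$ and $|A|>1$, then $\nu(A)=H$.

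We build a list of distinct sets $\nu(A_1),\nu(A_2),\dots$. At each stage, the \emph{cells} are the atoms of the Boolean algebra generated by the listed sets. The \emph{classes} are the non-empty intersections of cells with colour classes. A step consists of choosing an active class $A$ such that $\nu(A)$ is not yet listed, and listing $\nu(A)$. If no step is possible, the unions of classes form a subalgebra that contains the valuation. So it suffices to bound the number of steps.

At any stage, let $n(\kappa)$ be the number of steps made with leader in the column $\kappa$. Different steps have different leaders, apart from at most one repetition in each column $g$. The next column $\kappa^+$ meets at most $n(\kappa)+1$ cells. A leader remains the least point of its column in its class at all later stages. Therefore
\begin{equation}\label{eq:grow}
n(\kappa^+)\le f(n(\kappa)).
\end{equation}
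In particular, if $n(\kappa)\le n$ for some column, then the number of steps made is at most $\beta(n)=8\ell f^{8\ell}(n)$. Put $M=\beta(1)+1$.

Call a point of a column \emph{live} if its colour differs from that of its shadow. A point and its shadow always lie in the same cell, so leaders are live. If some column has at most $M+12$ live points, there are at most $\beta(M+13)$ steps.

Assume then that every column has more than $M+12$ live points, and that $M$ steps can be made. We consider only these steps. It remains to show that after them $n(\kappa)\le1$ for some column, since this contradicts the choice of $M$.

A point $x$ of $c$, $c'$ or $e$ is \emph{marked} once $\{x,\hat x\}$ is listed. The unmarked points of such a column lie in one cell, its \emph{main cell}. At least $13$ live points of the column are never marked. Two of them have the same colour and have shadows of the same colour. Hence:
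\begin{equation}\label{eq:block}
\begin{gathered}
\text{for each of $c,c',e$, there are two colours that at every stage}\\
\text{occur at least twice each among the points of $H$ in its main cell.}
\end{gathered}
\end{equation}
The two corresponding classes are never active.

The \emph{top cell} is the complement of the union of the listed sets. A step is a \emph{start} if its class lies in the current top cell. Starts of the same colour have nested classes, so at most four blocks contain starts. The first step is a start, and $A_1$ is a whole colour class; call this colour $1$. The shift of indices plays no further role, so we renumber the blocks to have $A_1$ in block $0$. Write $m_t$ for $n(e)$ in block $t$. A block $t$ without starts satisfies $n(g)\le m_{t-1}$.

Call a block \emph{poor} if there are two \emph{basic} colours such that at most one point of its set $H$ has any other colour.

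\subsection{Estimates for one block}
The following lemmas hold at every stage.

\begin{lemma}\label{lem:poor}
If a block is poor and no start has its leader in $a$ or $a'$, then in this block $n(e)\le\max(1,n(g)-1)$.
\end{lemma}

\begin{proof}
A leader $a_n$ is outside the top cell, so $\nu(g_n)$ is listed. Thus $n(a)\le n(g)$, and similarly $n(a')\le n(c)$.

The colours in \eqref{eq:block} are the basic ones. So the main cells of $c$, $c'$ and $e$ contain no leader of a basic colour. Hence such leaders in $c$, $c'$, $e$ are marked, and they number at most $n(b)$, $n(b')$, $n(c')$ respectively.

The listed sets cut $b$ into intervals. The last interval lies in the main cell of $e$. If $n(a)>0$, the first lies in the main cell of $c$, and there are $n(a)-1$ others. Each of these lies in one cell and has at most one leader of a basic colour. Indeed, two such leaders would have different colours, and then neither of their shadows could have a basic colour. So $b$ has at most $\max(n(a)-1,0)$ leaders of basic colours. The same holds for $b'$ and $a'$.

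The block has at most one further leader in $H$. Combining these inequalities gives $n(e)\le\max(n(g)-2,0)+1$.
\end{proof}

\begin{lemma}\label{lem:rich}
Suppose that in some block $n(g)\le1$, and that neither colour $1$ nor a leader of a start occurs in it outside $g$. If the block has a leader outside $g$, then $n(g)=1$ and the block is poor.
\end{lemma}

\begin{proof}
Consider the first step with such a leader. Its class is outside the top cell. So $n(g)=1$, and the class lies in the listed set $H$ or $\nu(g_n)$, which at this stage is a cell. Since the class is active, its colour occurs at most once in $H$. This colour is not $1$, and colour $1$ does not occur in $H$.
\end{proof}

\begin{lemma}\label{lem:first}
If $m_{\ell-1}=0$ and all starts have colour $1$, then $m_0\le1$.
\end{lemma}

\begin{proof}
Let $y$ be the leader of $A_1$. By induction on the steps, the columns of block $0$ up to and including that of $y$ stay in the top cell. So $A_1$ is never split, step $1$ is the only start, and no other step has its leader in these columns. If $y\in g$, apply Lemmas \ref{lem:poor} and \ref{lem:rich}.

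Otherwise $n(g)=0$ and $n(a)\le1$. We claim that $n(c)\le1$. If $n(a)=0$, only marked points of $b\cup c$ leave the top cell, and the claim is clear.

Let $n(a)=1$, with $\nu(a_n)$ listed. Then colour $1$ does not occur in $b\cup c$ or among their shadows. The first step with leader in $b\cup c$, if there is one, uses a class of the cell $\nu(a_n)\subseteq H$. This class is a single point, and its colour is neither $1$ nor one of the two colours in \eqref{eq:block} for $c$. All other points of this cell therefore have those two colours. They can become leaders only after being marked, and the rest of $b$ stays in the top cell. So the only possible further leader in $b\cup c$ is $c_i$, in the case where the first was $b_i$. The claim follows.

Consequently $n(a')\le1$, and the same argument gives $n(c')\le1$. Only marked points of $e$ leave the top cell, so $n(e)\le1$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:two}}

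\emph{Case 1: at most one block other than $0$ is not poor.}
Then all but at most five blocks are poor and have no starts. By Lemma \ref{lem:poor}, each such block $t$ satisfies $m_t\le\max(1,m_{t-1}-1)$. By \eqref{eq:grow}, each of the others satisfies $m_t\le f^8(m_{t-1})$. By the choice of $\ell$, there is a run of $C$ consecutive poor blocks without starts. Let $t$ be its last block.

Suppose that $m_t=2$ at some stage. Going round the cycle from $t$, we get $m_{t-C}\le f^{40}(2)=C$. Going through the run then gives $m_t\le1$, a contradiction. So $m_t\le1$ throughout.

\smallskip
\emph{Case 2: there are blocks $0<s<s'$ that are not poor.}
We show by induction on the stage that $m_{\ell-1}=0$ and all starts have colour $1$. This holds after step $1$.

Assume that it holds at some stage. Then only block $0$ contains a start, and $m_0\le1$ by Lemma \ref{lem:first}. By Lemmas \ref{lem:poor} and \ref{lem:rich}, we have $m_t\le1$ for $t<s$ and $m_s=0$. By Lemma \ref{lem:rich} again, the blocks after $s$ have no leaders and lie in the top cell.

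Since $s'$ is not poor, every colour other than $1$ occurs at least twice in its set $H$. So the next step is not a start of such a colour. Its leader is not in block $\ell-1$ either, since that block lies in the top cell and omits colour $1$. This completes the induction.

\smallskip
In both cases some column has $n(\kappa)\le1$ after $M$ steps, which is the required contradiction. So the process always stops within $\beta(M+13)$ steps, and the logic is $2$-finite.\qed

\end{document}
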